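\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Ih}{\hat{\mathcal I}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathrm e}

\begin{document}

\begin{center}
{\large\bf A short proof of the Br\'ezin--Hikami conjecture\\ on angular integrals}

\bigskip
Claude. Autonomous unpublished manuscript

\vspace{20pt}
{\bf Abstract}
\end{center}

For integer $\beta$, the Itzykson--Zuber type angular integral is a finite sum of exponentials with rational coefficients. A theorem of Berg\`ere and Eynard, conjectured by Br\'ezin and Hikami, says that the numerators of these coefficients are symmetric polynomials in the variables $(x_i-x_j)(y_i-y_j)$. We give a short self-contained proof for every $n$ and every integer $\beta\geq1$. The main difficulty is the symmetry between $x$ and $y$, and we obtain it from a single commutator.

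\section{Introduction}

Let $X={\rm diag}(x_1,\dots,x_n)$ and $Y={\rm diag}(y_1,\dots,y_n)$. The angular integral is
\begin{equation}
I_{\beta,n}(X,Y)=\int_G dO\;\e^{\Tr XOYO^{-1}},
\end{equation}
where $G=O(n),\,U(n),\,Sp(2n)$ for $\beta=1/2,\,1,\,2$ respectively. Berg\`ere and Eynard \cite{BE} showed that it obeys a recursion on $n$, and they used that recursion as the definition for other values of $\beta$. In this article $\beta$ is a positive integer.

\subsubsection*{Principal terms}

For $\beta=1$ the integral is given by the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}. For every integer $\beta$ it is still a sum over permutations,
\begin{equation}\label{sum}
I_{\beta,n}(X,Y)\;\propto\;\sum_{\sigma}\frac{\e^{\sum_i x_iy_{\sigma(i)}}}{\Delta(X)^{2\beta}\Delta(Y)^{2\beta}}\;\Ih_{\beta,n}(X,Y_\sigma),
\end{equation}
where $\Delta$ is the Vandermonde determinant. The \emph{principal term} $\Ih_{\beta,n}$ is an iterated residue (definition \ref{def}). From explicit computations, Br\'ezin and Hikami \cite{BH,HB} were led to expect that it is a polynomial in the variables
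\begin{equation}
\tau_{ij}=-\tfrac12\,(x_i-x_j)(y_i-y_j).
\end{equation}

\subsubsection*{The proof of Berg\`ere and Eynard}

The proof in \cite{BE} has two steps. First, $\Ih_{\beta,n}$ is shown to be a polynomial with certain symmetries, including the exchange $X\leftrightarrow Y$. Second, a chain of three lemmas, with two inductions, shows that such a polynomial depends only on the $\tau_{ij}$. We keep this plan and replace both steps.

In \cite{BE} the symmetries are read off the group integral. For $\beta\geq3$ there is no such integral, and the recursion treats $X$ and $Y$ quite differently, so a further argument is needed.

\subsubsection*{Baker--Akhiezer functions}

The existing literature supplies such an argument. Felder and Veselov \cite{FV} identified the same iterated residue with the Baker--Akhiezer function of the Calogero system, and that function is symmetric in $X$ and $Y$ \cite{VSC,CFV}. The proof in \cite{CFV} uses an axiomatic characterization of the function, its Laurent expansions at the singular hyperplanes, and a triviality theorem for the local monodromy. Our proof needs none of these, because it never examines the poles.

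The tools that remain are known. The kernel identity of section \ref{seccal} and its use are taken from \cite{FV}, where the computation is credited to Sen and Langmann. Lemma \ref{unique} is a form of Berezin's lemma, as used in \cite{CFV}. Our commutator comes from the familiar $\mathfrak{sl}_2$ structure of the Calogero operator \cite{He}; for the link between homogeneous potentials and the symmetry $X\leftrightarrow Y$, see Berest \cite{Be}. Lemma \ref{tau} is Weyl's first fundamental theorem for $O(2)$ \cite{We}, with the classical Gram determinant argument. Our contribution is the short route through these tools, in particular section \ref{secsym}. Everything we use is proved below.

\subsubsection*{Outline of the article}

\begin{itemize}
\item Section \ref{secdef} defines the principal term and reads off its general form.
\item Section \ref{secCS} derives the Calogero equation, and from it the symmetries.
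\item Section \ref{secmain} proves the theorem and discusses the degree.
\item Section \ref{secconcl} concludes.
\item Appendix \ref{apptau} contains the lemma on the $\tau_{ij}$. Appendix \ref{appsum} checks \eqref{sum}, which the proof of the theorem does not use.
\end{itemize}

\subsection{Summary of the results}

\begin{itemize}
\item For all $n$ and all integers $\beta\geq1$, the principal term is a symmetric polynomial in the $\tau_{ij}$, of the form
\begin{equation}
\boxed{\;\Ih_{\beta,n}=C\prod_{i<j}\tau_{ij}^{\,\beta}+\text{terms of lower total degree},\qquad C\neq0.\;}
\end{equation}
\item The key step is that the Calogero equation in $Y$ implies the Calogero equation in $X$, because the two operators commute on functions of equal degrees in $X$ and $Y$.
\item The theorem of \cite{BE} calls this polynomial ``of degree $\beta$''. We prove that its leading term has degree $\beta$ in each $\tau_{ij}$, and that it can be written with no power of $x_i-x_j$ or $y_i-y_j$ above $\beta$. For $n\leq3$, where the $\tau_{ij}$ are independent, it has degree exactly $\beta$ in each of them. For $n\geq4$ we do not bound the partial degrees of the lower terms in the $\tau_{ij}$; the argument of \cite{BE} does not do so either (section \ref{secdeg}).
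\end{itemize}

\section{Definitions and examples}\label{secdef}

\subsection{Notations}

We treat $X$ and $Y$ as vectors, with $X\cdot Y=\sum_i x_iy_i$, and we write
\[
x_{ij}=x_i-x_j,\qquad \Delta(X)=\prod_{i<j}x_{ij},\qquad X'=(x_1,\dots,x_{n-1}),\qquad N=\binom n2,
\]
and likewise for $Y$. Thus $\Delta(X)\Delta(Y)=(-2)^N\prod_{i<j}\tau_{ij}$. A polynomial in indeterminates $t_{ij}=t_{ji}$ is called \emph{symmetric} if it is invariant under the permutations of the indices $1,\dots,n$.

\begin{definition}[\cite{BE}]\label{def}
Set $\Ih_{\beta,1}=1$ and, with $\Lambda=(\lambda_1,\dots,\lambda_{n-1})$,
\begin{equation}\label{rec}
\Ih_{\beta,n}(X,Y)=\Delta(Y)^{2\beta}\prod_{i<n}x_{in}\;
\Res_{\lambda_i\to y_i}\frac{\Ih_{\beta,n-1}(X',\Lambda)\;\e^{\sum_{i<n}x_{in}(\lambda_i-y_i)}\;d\Lambda}
{\prod_{i<n}\Big[(\lambda_i-y_i)^\beta\prod_{k\leq n,\,k\neq i}(y_k-\lambda_i)^\beta\Big]}.
\end{equation}
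\end{definition}

\subsection{Examples}

For $\beta=1$ all poles are simple, and $\Ih_{1,n}=\pm\Delta(X)\Delta(Y)$. For $n=2$ one finds
\begin{equation}\label{n2}
\Ih_{\beta,2}=\frac1{(\beta-1)!}\sum_{k=0}^{\beta-1}\frac{(\beta-1+k)!}{k!\,(\beta-1-k)!}\;(2\tau_{12})^{\beta-k}.
\end{equation}

\subsection{General form of the principal term}

\begin{lemma}\label{form}
We have
\begin{equation}
\Ih_{\beta,n}=\sum_{1\leq a_{ij}\leq\beta}r_a(Y)\prod_{i<j}x_{ij}^{a_{ij}},
\end{equation}
where $r_a\in\mathbb C[y_{ij},1/\Delta(Y)]$ is homogeneous of degree $|a|=\sum_{i<j}a_{ij}$. When all $a_{ij}$ equal $\beta$, $r_a=c\,\Delta(Y)^\beta$ with a constant $c\neq0$.
\end{lemma}

\begin{proof}
We use induction on $n$. Put $\lambda_i=y_i+u_i$. The residue in \eqref{rec} is the coefficient of $\prod_i u_i^{\beta-1}$ in
\begin{equation}\label{taylor}
\e^{\sum_i x_{in}u_i}\;\;\Ih_{\beta,n-1}(X',Y'+u)\;\prod_{i<n}\prod_{k\neq i}(y_{ki}-u_i)^{-\beta}.
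\end{equation}
The exponential contributes the powers $(x_{in}u_i)^{a_{in}-1}$ with $1\leq a_{in}\leq\beta$. The other factors must then contribute $u_i^{\beta-a_{in}}$, which lowers their degree in $Y$ by $\beta-a_{in}$. This gives the stated form, and the degree of $r_a$ is
\[
\beta n(n-1)+\sum_{i<j<n}a_{ij}-\beta(n-1)^2-\sum_{i<n}(\beta-a_{in})=|a|.
\]
If all $a_{ij}=\beta$, the other factors are evaluated at $u=0$. The value of $r_a$ then follows from $\prod_{i<n}\prod_{k\neq i}y_{ki}=\pm\Delta(Y')\Delta(Y)$.
\end{proof}

We may therefore write
\begin{equation}\label{F}
\Ih_{\beta,n}=c\,\Delta(X)^\beta\Delta(Y)^\beta\,F,\qquad F=1+F_1+F_2+\cdots,
\end{equation}
where the sum is finite and $F_d$ is homogeneous of degree $-d$ both in $X$ and in $Y$. All the $F_d$ lie in the ring
\[
\cR=\mathbb C[X,\,Y,\,1/\Delta(X),\,1/\Delta(Y)].
\]

\section{Calogero equation and symmetries}\label{secCS}

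Introduce the Calogero operator
\begin{equation}
L_Y=\sum_i\frac{\partial^2}{\partial y_i^2}-U(Y),\qquad U(Y)=\sum_{i<j}\frac{2\beta(\beta-1)}{y_{ij}^2},
\end{equation}
and the two operators
\begin{equation}
\cA=L_Y+2\,X\cdot\partial_Y,\qquad \cB=L_X+2\,Y\cdot\partial_X.
\end{equation}
They act on $\cR$, and they are swapped by $X\leftrightarrow Y$.

\subsection{The equation in $Y$}\label{seccal}

\begin{lemma}\label{cal}
$\cA F=0$.
\end{lemma}

\begin{proof}
Let $\psi_n=\e^{X\cdot Y}F$. The claim is equivalent to $L_Y\psi_n=(X\cdot X)\,\psi_n$, which is clear for $n=1$.

List the variables $y_1,\dots,y_n,\lambda_1,\dots,\lambda_{n-1}$ as $z_1,\dots,z_{2n-1}$. Put $\epsilon_p=1$ if $z_p$ is a $y$, and $\epsilon_p=-1$ if it is a $\lambda$. Up to a factor depending only on $X$, the recursion \eqref{rec} reads
\begin{equation}\label{recK}
\psi_n(X,Y)\propto\oint K\,\psi_{n-1}(X',\Lambda)\,d\Lambda,\qquad
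K=\e^{x_n\sum_p\epsilon_pz_p}\prod_{p<q}z_{pq}^{\;\beta\epsilon_p\epsilon_q}.
\end{equation}
Here $\lambda_i$ runs over a small circle around $y_i$, and the circles can be kept fixed when $Y$ moves slightly. Differentiating $K$ gives
\[
\frac1K\sum_p\epsilon_p\frac{\partial^2K}{\partial z_p^2}
=\sum_p\epsilon_p\Big(x_n+\beta\sum_{q\neq p}\frac{\epsilon_q}{z_{pq}}\Big)^2-\beta\sum_{p\neq q}\frac{\epsilon_q}{z_{pq}^2}.
\]
Expand the square. The terms linear in $x_n$ cancel by antisymmetry. The terms with three distinct indices cancel because
\[
\frac1{z_{pq}z_{pr}}+\frac1{z_{qr}z_{qp}}+\frac1{z_{rp}z_{rq}}=0.
\]
Since $\sum_p\epsilon_p=1$, what remains is
\[
x_n^2+\beta(\beta-1)\sum_{p<q}\frac{\epsilon_p+\epsilon_q}{z_{pq}^2}=x_n^2+U(Y)-U(\Lambda).
\]
Hence $L_YK=(L_\Lambda+x_n^2)K$. Apply $L_Y$ to \eqref{recK} and integrate by parts on the closed contours. This moves $L_\Lambda$ onto $\psi_{n-1}$, where by induction it gives $X'\cdot X'$. The eigenvalue is therefore $X'\cdot X'+x_n^2=X\cdot X$.
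\end{proof}

\subsection{Uniqueness}

Let $\cR_-\subset\cR$ be the span of the elements that are homogeneous of negative degree in $Y$.

\begin{lemma}\label{unique}
The operators $X\cdot\partial_Y$ and $\cA$ are injective on $\cR_-$.
\end{lemma}

\begin{proof}
Suppose that one of them kills a nonzero element of $\cR_-$. Let $f$ be the component of that element of highest degree in $Y$, say $-d<0$. The operator $X\cdot\partial_Y$ lowers the degree by $1$ and $L_Y$ lowers it by $2$, so in both cases $X\cdot\partial_Yf=0$. For generic $X$ and $Y$, it follows that
\[
f(X,Y)=f(X,Y+sX)=s^{-d}f(X,X+Y/s).
\]
The right side tends to $0$ as $s\to\infty$, because $f$ is regular at $(X,X)$ when $\Delta(X)\neq0$. So $f=0$, a contradiction.
\end{proof}

\subsection{Exchanging $X$ and $Y$}\label{secsym}

The part of degree $-2$ in $Y$ of the equation $\cA F=0$ is $2X\cdot\partial_YF_1=U(Y)$. By lemma \ref{unique} it has only one solution in $\cR_-$, namely
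\[
F_1=-\sum_{i<j}\frac{\beta(\beta-1)}{x_{ij}\,y_{ij}}.
\]
This expression is symmetric in $X$ and $Y$, so we also have $2Y\cdot\partial_XF_1=U(X)$. The only part of $\cB F$ of nonnegative degree in $Y$ is $2Y\cdot\partial_XF_1-U(X)$. Therefore
\begin{equation}\label{BF}
\cB F\in\cR_-.
\end{equation}

Next we compute $[\cA,\cB]$. We have $[L_Y,L_X]=0$, and the two cross terms
\[
[L_Y,\,Y\cdot\partial_X]=2\,\partial_X\cdot\partial_Y,\qquad [X\cdot\partial_Y,\,L_X]=-2\,\partial_X\cdot\partial_Y
\]
cancel each other. Only $4\,[X\cdot\partial_Y,\,Y\cdot\partial_X]$ is left:
\begin{equation}\label{comm}
\boxed{\;[\cA,\cB]=4\,(X\cdot\partial_X-Y\cdot\partial_Y).\;}
\end{equation}
The right side kills $F$, since each $F_d$ has the same degree in $X$ as in $Y$. Thus $\cA(\cB F)=\cB(\cA F)=0$. By \eqref{BF} and lemma \ref{unique}, we conclude that $\cB F=0$. The symmetries now follow.

\begin{proposition}\label{sym}
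For every permutation $\sigma$,
\begin{equation}
\boxed{\;\Ih_{\beta,n}(X,Y)=\Ih_{\beta,n}(Y,X)=\Ih_{\beta,n}(X_\sigma,Y_\sigma).\;}
\end{equation}
\end{proposition}

\begin{proof}
The operator $\cA$ kills $F(Y,X)$, because $\cB F=0$. It kills $F(X_\sigma,Y_\sigma)$, because it is invariant under simultaneous permutations. Both functions differ from $F$ by an element of $\cR_-$, so both equal $F$ by lemma \ref{unique}. The prefactor $\Delta(X)^\beta\Delta(Y)^\beta$ in \eqref{F} has the same symmetries.
\end{proof}

\section{The principal term as a polynomial in the $\tau_{ij}$}\label{secmain}

\begin{theorem}[Br\'ezin--Hikami conjecture]\label{main}
For all integers $n,\beta\geq1$ there is a symmetric polynomial $\cP$ in the $t_{ij}$, divisible by $\prod_{i<j}t_{ij}$, such that
\begin{equation}
\boxed{\;\Ih_{\beta,n}=\cP(\tau),\qquad \cP=C\prod_{i<j}t_{ij}^{\,\beta}+\text{\rm terms of total degree}<\beta N,\;}
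\end{equation}
with $C\neq0$. Moreover, $\Ih_{\beta,n}$ is a linear combination of the products $\prod_{i<j}x_{ij}^{a_{ij}}y_{ij}^{b_{ij}}$ with $1\leq a_{ij},b_{ij}\leq\beta$.
\end{theorem}

\begin{proof}
Let $P=\Ih_{\beta,n}/\prod_{i<j}\tau_{ij}$. By lemma \ref{form}, the denominator of $P$ divides a power of $\Delta(Y)$. By proposition \ref{sym}, it also divides a power of $\Delta(X)$. So $P$ is a polynomial.

By lemma \ref{form}, $P$ depends only on the $x_{ij}$ and $y_{ij}$, and each of its bihomogeneous components has the same degree in $X$ as in $Y$. Each component is symmetric under $X\leftrightarrow Y$, so by lemma \ref{tau} it is a homogeneous polynomial of that degree in the $\tau_{ij}$. By \eqref{F}, the top component is a nonzero multiple of $\prod\tau_{ij}^{\beta-1}$, and we represent it by the corresponding monomial in the $t_{ij}$.

Average the resulting polynomial in the $t_{ij}$ over the permutations of the indices. By proposition \ref{sym}, it still represents $P$. Multiplying it by $\prod t_{ij}$ gives $\cP$.

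Finally, let $Z_X$ be the span of the products $\prod x_{ij}^{a_{ij}}$ with $1\leq a_{ij}\leq\beta$, and define $Z_Y$ in the same way. By lemma \ref{form}, the polynomial $\Ih_{\beta,n}$ lies in $Z_X\otimes\mathbb C[Y]$. By symmetry it lies in $\mathbb C[X]\otimes Z_Y$. Hence it lies in $Z_X\otimes Z_Y$.
\end{proof}

\subsection{The degree}\label{secdeg}

For $n\leq3$ the $\tau_{ij}$ are algebraically independent, so $\cP$ is unique and its partial degrees are well defined. They can be read off the explicit formulae of \cite{BH,BE}, but there is also a direct argument.

\begin{proposition}
For $n\leq3$, $\cP$ has degree exactly $\beta$ in each variable.
\end{proposition}

\begin{proof}
For $n=2$ this is \eqref{n2}. For $n=3$, set $x_3=y_3=0$ and substitute $u_i=w_i/x_i$ in \eqref{taylor}. This expresses $\Ih_{\beta,3}$ as $(x_1y_1x_2y_2)^\beta$ times a polynomial in $\tau_{12}$, $1/(x_iy_i)$ and $1/(x_iy_{12})$, $i=1,2$. By \eqref{n2}, that polynomial has degree at most $\beta$ in $\tau_{12}$.

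Take $(x_1,y_1)=(s,a/s)$ and $(x_2,y_2)=(b/s,s)$, with arbitrary $a,b\neq0$, and let $s\to\infty$. Then $\tau_{13}=-a/2$ and $\tau_{23}=-b/2$ are fixed, $\tau_{12}\to\infty$, and the $1/(x_iy_{12})$ stay bounded. So $\Ih_{\beta,3}=O(\tau_{12}^\beta)$, and $\cP$ has degree at most $\beta$ in $t_{12}$. The leading term gives equality, and symmetry handles the other variables.
\end{proof}

For $n\geq4$ the $\tau_{ij}$ satisfy algebraic relations \cite{BH}, and $\cP$ is no longer unique. One may ask whether its lower terms can always be chosen of degree at most $\beta$ in each $t_{ij}$. Bounds of this kind are stated in \cite{BH,EKR,XCR}, with explicit polynomials for small $n$. We know of no proof for general $n$, and we do not give one.

This stronger statement is not proved in \cite{BE} either. There the theorem is deduced from polynomiality and the symmetries alone, and these cannot imply it. For instance, adding $\tau_{12}\tau_{13}\tau_{23}(\tau_{12}^2+\tau_{13}^2+\tau_{23}^2)$ to $\Ih_{2,3}$ preserves all the symmetries and the leading term, but raises the partial degrees to $3$.

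\section{Conclusion}\label{secconcl}

The recursion shows at once that the principal term is a polynomial in $X$, and it gives a Calogero equation in $Y$. The commutator \eqref{comm} then shows that $X$ and $Y$ can be exchanged. This removes the denominators in $Y$ and reduces the theorem to one quadratic identity. The argument is the same for every integer $\beta$, whether or not there is an underlying group.

The proof gives no closed formula for the coefficients of $\cP$. Finding one, and settling the question of section \ref{secdeg}, are natural next problems.

\appendix

\section{Appendix: invariant polynomials}\label{apptau}

\begin{lemma}\label{tau}
Let $Q$ be a polynomial in the $x_{ij}$ and $y_{ij}$, homogeneous of degree $d$ both in $X$ and in $Y$, with $Q(X,Y)=Q(Y,X)$. Then $Q$ is a homogeneous polynomial of degree $d$ in the $\tau_{ij}$.
\end{lemma}

\begin{proof}
By translation invariance we may set $x_n=y_n=0$. With the convention $\tau_{ii}=0$, define
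\[
s_{ij}=\tfrac12(x_iy_j+x_jy_i)=\tau_{ij}-\tau_{in}-\tau_{jn},\qquad w_{ij}=\tfrac12(x_iy_j-x_jy_i).
\]
Every monomial of $Q$ is a product of $d$ factors $x_iy_j=s_{ij}+w_{ij}$. The exchange $X\leftrightarrow Y$ fixes the $s_{ij}$ and changes the sign of the $w_{ij}$. So in $Q=\frac12\big(Q(X,Y)+Q(Y,X)\big)$ only products with an even number of $w$'s survive. These are eliminated in pairs by the identity
\[
w_{ij}\,w_{kl}=s_{il}\,s_{jk}-s_{ik}\,s_{jl}.\qedhere
\]
\end{proof}

\section{Appendix: the sum over permutations}\label{appsum}

For completeness we check \eqref{sum}, which was observed in \cite{BE}. The recursion of \cite{BE} for the angular integral starts from $I_{\beta,1}=\e^{x_1y_1}$ and reads
\begin{equation}\label{recI}
I_{\beta,n}(X,Y)\propto\frac{\e^{x_n\sum_ky_k}}{\prod_{i<n}x_{in}^{2\beta-1}}\oint\frac{I_{\beta,n-1}(X',\Lambda)\,\Delta(\Lambda)^{2\beta}\,\e^{-x_n\sum_i\lambda_i}}{\prod_{i<n}\prod_{k\leq n}(\lambda_i-y_k)^\beta}\,d\Lambda,
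\end{equation}
where each contour surrounds all the $y_k$. By induction, for distinct $x_i$, $I_{\beta,n}$ is an entire function of $Y$.

Shrink the contours onto the poles. Suppose that $r\geq2$ of the $\lambda_i$ go to the same $y_k$. The residue then extracts a Taylor coefficient of total order $r(\beta-1)$ in these variables, while $\Delta(\Lambda)^{2\beta}$ vanishes to the higher order $\beta r(r-1)$. So only the residues $\lambda_i\to y_{\sigma(i)}$, with $\sigma$ a permutation, contribute.

Now insert \eqref{sum} for $n-1$. The rest of the integrand is symmetric in $\Lambda$, so after summing over $\sigma$ the $(n-1)!$ terms give equal contributions. By \eqref{rec}, each contribution is the right side of \eqref{sum}, up to a constant.

\begin{thebibliography}{99}

\bibitem{Be} Yu.~Berest, \emph{Huygens' principle and the bispectral problem}, in: The Bispectral Problem, CRM Proc. Lecture Notes 14, AMS, 1998.

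\bibitem{BE} M.~Berg\`ere, B.~Eynard, \emph{Some properties of angular integrals}, J. Phys. A 42 (2009) 265201, arXiv:0805.4482.

\bibitem{BH} E.~Br\'ezin, S.~Hikami, \emph{An extension of the HarishChandra--Itzykson--Zuber integral}, Commun. Math. Phys. 235 (2003) 125, arXiv:math-ph/0208002.

\bibitem{CFV} O.~Chalykh, M.~Feigin, A.~Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Commun. Math. Phys. 206 (1999) 533, arXiv:math-ph/9903019.

\bibitem{EKR} B.~Eynard, T.~Kimura, S.~Ribault, \emph{Random matrices}, arXiv:1510.04430.

\bibitem{FV} G.~Felder, A.~Veselov, \emph{Baker--Akhiezer function as iterated residue and Selberg-type integral}, Glasgow Math. J. 51A (2009) 59, arXiv:0807.3895.

\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. 79 (1957) 87.

\bibitem{He} G.~Heckman, \emph{A remark on the Dunkl differential-difference operators}, in: Harmonic Analysis on Reductive Groups, Progr. Math. 101, Birkh\"auser, 1991.

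\bibitem{HB} S.~Hikami, E.~Br\'ezin, \emph{WKB-expansion of the HarishChandra--Itzykson--Zuber integral for arbitrary $\beta$}, arXiv:math-ph/0604041.

\bibitem{IZ} C.~Itzykson, J.-B.~Zuber, \emph{The planar approximation II}, J. Math. Phys. 21 (1980) 411.

\bibitem{VSC} A.~Veselov, K.~Styrkas, O.~Chalykh, \emph{Algebraic integrability for the Schr\"odinger equation and finite reflection groups}, Theor. Math. Phys. 94 (1993) 182.

\bibitem{We} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\bibitem{XCR} Z.~Xiao, Z.~Chen, S.~Ryu, \emph{Exact joint eigenvalue densities of non-Hermitian random matrices are Calogero scattering states}, arXiv:2609.00164.

\end{thebibliography}

\end{document}
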